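# Shadowing arbitrary chains of homoclinic loops for all time in the Klein–Gordon equation

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold with normalized volume. Let $0=\lambda_0^2<\lambda_1^2\le\cdots$ be the eigenvalues of $-\Delta$. For $m>0$ and an integer $p\ge1$, consider
$$\partial_t^2u-\Delta u-m^2u+u^{2p+1}=0.\tag{KG}$$
This equation has two homoclinic loops $\pm\alpha$, where
$$\alpha(t)=m^{1/p}(p+1)^{1/(2p)}\operatorname{sech}^{1/p}(pmt).$$
Put $q=2p+2$ and $\|v\|_{\mathcal H}=\|v\|_{H^1}+\|v\|_{L^q}+\|\partial_tv\|_{L^2}$. A *solution* is a distributional solution on $\mathbb R\times M$ that is bounded and weakly continuous in $\mathcal H$. These are the usual unique strong solutions when
$$\dim M\le2,\qquad\text{or}\qquad \dim M=3\text{ and }p=1.\tag{S}$$

### Previous results

Assume (S) and $m<\lambda_1$. Grébert, Jézéquel and Thomann [1], following Groves and Schneider [3], proved that small mean-zero data can be completed to a solution that stays near $\alpha$ for $t\ge0$ and tends to the center manifold. If the initial velocity vanishes, the solution is even and stays near $\alpha$ for all $t$. These solutions make **one** loop. In [2] the same authors follow solutions at distance $\eta$ from the loop for about $|\log\eta|$ loops of the same sign, over a finite time. Orbits homoclinic to center manifolds of other conservative PDEs are studied in [4].

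In finite dimensions, chaos near a saddle-center loop is classical [5, 6], and the splitting is described by a scattering matrix [5, 8]. For PDEs, infinite-time symbolic dynamics is known with forcing and damping [9], and for a nonlocal wave equation with finite-dimensional invariant subspaces [7]. The chaotic motions constructed for autonomous Hamiltonian PDEs in [10, 11] last a long but finite time.

### New results

**Theorem 1 (infinitely many loops).** There is an absolute constant $p_0$ with the following property. Let $M=\mathbb R/2\pi\mathbb Z$ and $p\ge p_0$. For almost every $m$ in an interval $(0,m_0(p))$ there are $C,\varepsilon_0>0$ such that the following holds. For every $0<\varepsilon\le\varepsilon_0$ and **every** $\sigma\in\{\pm1\}^{\mathbb Z}$, there are $\xi_0,\xi_1\in[-\varepsilon^2,\varepsilon^2]$ and times with $t_{j+1}-t_j\ge1/(C\varepsilon)$ such that the solution with data
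$$u(0,x)=\xi_0+\varepsilon\cos x,\qquad \partial_tu(0,x)=\xi_1$$
satisfies
$$\sup_{t\in\mathbb R}\Big\|u(t)-\sum_{j\in\mathbb Z}\sigma_j\alpha(t-t_j)\Big\|_{\mathcal H}\le C\varepsilon .$$

These solutions also solve (KG) on every product $S^1\times M'$, for instance on the flat two-torus. I know of no earlier infinite-time symbolic dynamics for an autonomous nonlinear wave equation that does not come from a finite-dimensional subsystem.

The next two theorems hold for **all** $M$, $p$ and $m$.

**Theorem 2 (exponentially many loops).** There are $c,C,T_0>0$ with the following property. For $T\ge T_0$, $N\le e^{cT}$ and any $\sigma\in\{\pm1\}^N$, there are times with $|t_{j+1}-t_j-T|\le C$ and a solution such that
$$\sup_{t\in\mathbb R}\Big\|u(t)-\sum_{j=1}^N\sigma_j\alpha(t-t_j)\Big\|_{\mathcal H}\le e^{-cT}.$$
Under (S), $u$ tends to the center manifold as $t\to\pm\infty$.

Let $P$ be the projection onto the eigenspaces with $\lambda_n<m$, and set
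$$\mathcal E(v)=\|\partial_tv\|_2^2+\||\Delta+m^2|^{1/2}v\|_2^2+\|v\|_q^q .$$

**Theorem 3 (one loop, prescribed data).** Suppose $P\phi_0=0$ and $\varepsilon^2=\|\phi_0\|_{H^1}^2+\|\phi_0\|_q^q+\|\phi_1\|_2^2$ is small. Then there is a solution with
$$(1-P)u(0)=\phi_0,\qquad \partial_tu(0)=\phi_1,\qquad \sup_{t\ge0}\mathcal E(u-\alpha)\le C\varepsilon^2 .$$
It is even if $\phi_1=0$. Under (S), it tends to the center manifold as $t\to+\infty$.

"Tends to the center manifold" means that $u$ converges exponentially to a solution that is small for all $t\in\mathbb R$. If $m\notin\{\lambda_n\}$, then $\mathcal E^{1/2}$ controls the $H^1\times L^2$ norm. Thus Theorem 3 contains the main theorems of [1] and removes both of their hypotheses.

The constant $p_0$ is very large. The gaps in Theorem 1 are not shown to be bounded above, so positive entropy of the flow is not claimed. Outside (S), uniqueness is not claimed.

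### The idea behind Theorem 1

The mode $\cos x$ splits the separatrices, which lets us choose the sign and time of the next loop. The danger is that its energy leaks into the infinitely many other modes. We find a set of states in which this mode dominates in $L^2$, and prove that some waiting time always returns the state to that set. The key is a random-phase computation, of the kind used in wave turbulence: on average, a loop moves high-frequency waves *down* in frequency.

The gluing arguments use the standard Lyapunov–Schmidt (Lin) reduction, graph transforms and Ważewski's shooting method.

## 2. Linear facts

Rescale time, amplitude and metric so that $m=1$. The equation becomes
$$\ddot u+Du+f(u)=0,\qquad D=-\Delta-1,\qquad f(u)=u^{2p+1}.$$
Put $V=f'(\alpha)=(p+1)(2p+1)\operatorname{sech}^2(pt)$ and $L=\partial_t^2+D+V$. On an eigenspace of $D$, the equation $Ly=0$ reads
$$\ddot y+(\omega^2+V)y=0 .$$
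This is the Pöschl–Teller equation, for which the next two facts are classical [12, §§23, 25].

**(L1)** The eigenvalues of $-\partial_t^2-V$ are $-(p+1)^2$ and $-1$. So for $-1\le\omega^2<0$, the only nonzero bounded solutions are the multiples of $\dot\alpha$, at $\omega^2=-1$.

**(L2)** For $\omega>0$, let $\psi_\omega\sim e^{i\omega t}$ at $-\infty$. Then $\psi_\omega\sim ae^{i\omega t}+be^{-i\omega t}$ at $+\infty$, where
$$|a|^2=1+|b|^2,\qquad |b|=\frac{\sin(\pi/p)}{\sinh(\pi\omega/p)}.$$

Write $\psi_\omega=e^{i\omega t}\phi$. Then $\dot\phi(t)=-\int_0^\infty e^{-2i\omega s}(V\phi)(t-s)\,ds$. Gronwall's lemma, differentiation and integration by parts give:

**(L3)** Uniformly for $\omega\ge1$, each derivative of $\phi$ is bounded, and $\phi=1+\frac{i}{2\omega}\int_{-\infty}^tV+O(\omega^{-2})$.

On $\operatorname{Ran}P$, the operator $L$ is a compact perturbation of an isomorphism. The Fredholm alternative and (L1) give:

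**(L4)** For $\operatorname{Ran}P$-valued functions and $r\in\{1,\infty\}$, the map $(y,c)\mapsto(Ly-c\dot\alpha,\langle y,\dot\alpha\rangle)$ is an isomorphism $W^{2,r}(\mathbb R)\times\mathbb R\to L^r(\mathbb R)\times\mathbb R$.

## 3. Choosing the waiting time

In §§3–4 we work with even $2\pi$-periodic functions and $D=-\ell^2\partial_x^2-1$, where $\ell$ is the inverse of the original mass. We take $\ell$ large depending on $p$. Constants $c,C$ depend on $p,\ell$, whereas the exponents $A,A',A''$ are absolute.

Let $d=2^{44}$. We assume that every nonzero integer polynomial $\mathcal P$ of degree at most $d$ and height $H$ satisfies
$$|\mathcal P(\ell)|\ge cH^{-d(d+2)}.\tag{1}$$
This holds for almost every $\ell$ by Borel–Cantelli. Indeed, $\{|\mathcal P|<\eta\}$ has measure at most $2d\eta^{1/d}$ for $\eta\le1$, and there are $O(H^d)$ polynomials of height $H$.

### 3.1 The scattering map

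Put $e_k=\sqrt2\cos kx$ and $\omega_k=\sqrt{\ell^2k^2-1}$. For $u=u_0+\sum_{k\ge1}u_ke_k$, use the coordinates
$$y^\pm=\dot u_0\pm u_0,\qquad z_k=\frac{\omega_ku_k-i\dot u_k}{\sqrt{2\omega_k}}=|z_k|e^{i\theta_k},\qquad z_{-k}=\bar z_k .$$
Set $|z|_s^2=\sum_{k\ge1}k^{2s-1}|z_k|^2$. The free flow is $(\Phi_tz)_k=e^{i\omega_kt}z_k$. The conserved energy is
$$\tfrac12y^+y^-+E(z)+\tfrac1q\textstyle\int u^q,\qquad E(z)=\sum\omega_k|z_k|^2.\tag{2}$$
Let $\psi_k,a_k,b_k$ be given by (L2) at $\omega_k$, and put $\psi_{-k}=\bar\psi_k$ and $\beta_k=|b_k|>0$. Define
$$Wz=\sum_{k\ge1}\sqrt{2/\omega_k}\,\operatorname{Re}(z_k\psi_k)e_k,\qquad(\mathcal Zh)_k=\frac{i}{\sqrt{2\omega_k}}\iint h\bar\psi_ke_k,$$
and $(S_0z)_k=a_kz_k+\bar b_k\bar z_k$.

Let $\mathcal G$ be the retarded inverse of $L$ on the modes $k\ge1$. On the constant mode, let $\mathcal Gh\perp\dot\alpha$ be given by (L4). Then $\mathcal G$ is bounded from $L^1_tL^2_x$ to $L^\infty_t\mathcal H$. Variation of constants gives $\mathcal G-\mathcal G^*=-W\mathcal Z$.

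Set
$$n(v)=f(\alpha+v)-f(\alpha)-f'(\alpha)v-f(v)=\sum_{r=2}^{2p}n_r(t)v^r .$$
Here $0<n_r\le C\alpha$. If $\|z\|_W=\sum k^{-1/2}|z_k|$ is small, the equation
$$v=Wz-\mathcal Gn(v)$$
has a unique small solution in $L^\infty$, analytic in $z$. It satisfies
$$Lv+n(v)=\|\dot\alpha\|_2^{-2}\,Y(z)\,\dot\alpha,\qquad Y(z)=\iint\dot\alpha\,n(v).\tag{3}$$
It is asymptotic to $\Phi_tz$ at $-\infty$ and to $\Phi_tSz$ at $+\infty$, where $Sz=S_0(z+\mathcal Zn(v))$. Multiplying (3) by $\dot v$ and integrating gives
$$E(Sz)-E(z)=Y-\|\dot\alpha\|_2^{-2}\,Y\iint\ddot\alpha v+\iint\dot\alpha f(v).\tag{4}$$
So the quadratic part of $Y$ is $\sum\omega_kQ_k$, where
$$Q_k=|(S_0z)_k|^2-|z_k|^2=2\beta_k|z_k|^2\Big(\beta_k+\sqrt{1+\beta_k^2}\cos\varphi_k\Big)\tag{5}$$
and $\varphi_k=2\theta_k+\arg(a_kb_k)$.

Suppose $|z|_1\le1$ and $|z|_0\le3\ell\delta$, with $\delta$ small. Then $\|z\|_W\le C(|z|_0|z|_1)^{1/2}\le C\delta^{1/2}$. Uniformly in $t$,
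$$\|v\|_\infty\le C\delta^{1/2},\qquad\|v\|_2\le C\delta,\qquad\|v-Wz\|_{\mathcal H}\le C\delta^{3/2}.$$
It follows that
$$\Big|Y-\sum\omega_kQ_k\Big|\le C\delta^{5/2},\qquad|(Sz-S_0z)_k|\le C_0\delta^2.\tag{6}$$

Now replace $\alpha$ by $\alpha(\cdot-s)$ and keep the incoming wave. For real $s$ this amounts to replacing $z$ by $\Phi_sz$, and we write $Y(z,s)=Y(\Phi_sz)$. For complex $|s|\le s_0(p)$, the function $\alpha(t-s)$ is holomorphic and $O(\alpha(t))$. The shifted linear operators obey the same bounds, by Gronwall's lemma and perturbation of (L4). Hence $v$, the outgoing wave and $Y$ extend holomorphically in $s$, with the same estimates.

### 3.2 Admissible states

Put $w_1=w_2=0$ and $w_k=\ell k-\ell^{-1}k^{-3}$ for $k\ge3$. Set
$$h_k=\ell k-w_k,\qquad\Psi(z)=\sum w_k|z_k|^2,\qquad\mathcal D=E-\Psi,\qquad K_2=8C_0/\beta_2 .$$
Call $z$ **admissible** if
$$\mathcal D(z)>0\quad\text{and}\quad|z_2|\le K_2|z_1|^2 .$$
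For $k\ge3$ we have $\frac1{3\ell k}\le w_k-\omega_k\le\frac1{\ell k}$. So a small admissible $z$ satisfies $0<|z|_0\le3\ell|z_1|$.

**Proposition 4.** There is $\varepsilon_1>0$ with the following property. Let $z$ be admissible, with $|z|_1\le\varepsilon_1$ and $\delta=|z_1|$. Then there is $T\in[\delta^{-1},\delta^{-A}]$ such that $z^*=\Phi_Tz$ satisfies
$$Y(z^*)=0,\qquad|\partial_sY(z^*,0)|\ge c\delta^2 .$$
Moreover, every $z'$ with $|z'-Sz^*|_1\le\delta^9$ is admissible and has $\delta/2\le|z'_1|\le2\delta$.

**Proof.** Let $F(z)=\Psi(Sz)-\Psi(z)$ and $F(z,s)=F(\Phi_sz)$. We use the following quantities, which do not depend on the phases. All sums are over $k\ge3$:
$$\mathsf d^2=\sum k^{-3}|z_k|^2,\qquad\mathsf e^2=\sum k^{-4}|z_k|^2,\qquad\mathsf b^2=\sum k^{-2}|z_kz_{k+1}|^2,$$
$$\mathsf g=\sum k^{-2}\beta_k|z_k|^2,\qquad\mathsf q=10\ell^2\sum k^2\beta_k|z_k|^2 .$$
For large $\ell$, (L2) gives $\ell^7\max_{k\ge3}k^7\beta_k\le\beta_2$. With Cauchy–Schwarz this yields
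$$\mathsf e\le\mathsf d\le C\delta,\quad\mathsf q\le\tfrac1{100}\beta_2\delta^2,\quad\mathsf q^2\le\tfrac14\beta_1\delta^2\mathsf g,\quad\mathsf q^2\le C\mathsf e^2\mathsf g.\tag{7}$$

Let $\mathbb E$ denote the average over independent uniform phases $\theta_k$, $k\ge3$, with $z_1,z_2$ fixed. Let $\|\cdot\|$ be the corresponding $L^2$ norm. Give $z_{\pm2}$ weight two and every other variable weight one. A superscript $[r]$ denotes the part of weight $r$.

**Step 1: expansions.** Write $F$ as the right side of (4) minus $\mathcal D(Sz)-\mathcal D(z)$. Since $\mathcal D$ is bounded for $|\cdot|_0$, both $Y$ and $F$ are analytic for $\|\cdot\|_W$.

Up to uniform errors $O(\delta^{10})$, we may therefore replace them by their Taylor polynomials of degree $20$ and discard the modes $k>\delta^{-20}$. We do so whenever we take averages.

By induction and Hölder's inequality, the terms of degree $r$ come from $r$-linear forms bounded for the norm
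$$|z|_0+\|Wz\|_{L^{2r}(\alpha\,dt\,dx)} .$$
Khintchine's inequality gives $\mathbb E|Wz(t,x)|^{2r}\le C|z|_0^{2r}$. Since $|z_2|\le C\delta^2$, we obtain
$$\|Y^{[r]}\|+\|F^{[r]}\|\le C\delta^r.\tag{8}$$
By Cauchy's estimates, all of this also holds for $s$-derivatives on $|s|\le s_1:=1/(4\ell)$.

The coefficient of $z_{k_1}\cdots z_{k_r}$ is $O(\prod|k_i|^{-1/2})$. By the product formula for cosines, it vanishes unless $\pm k_1\pm\dots\pm k_r=0$ for some choice of signs. We call this the selection rule.

**Step 2: cubic terms.** Let
$$B=\sum w_kQ_k,\qquad G=\tfrac13\iint n_2(Wz)^3,\qquad X=i\partial_{\bar z}G=\mathcal Z(n_2(Wz)^2).$$
We regard $X$ as a real vector field acting on functions. Then $F^{[2]}=B$. The cubic parts of $F$ and $Y$ are $X(\Psi+B)$ and $X(E+\sum\omega_kQ_k)$.

The indices of a monomial $z_{k_1}z_{k_2}z_{k_3}$ of $G$ have moduli $a\le b$ and $a+b$. If these are distinct, its coefficient is
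$$\frac{J(k_1,k_2,k_3)}{2\sqrt{\omega_a\omega_b\omega_{a+b}}},\qquad J=\int n_2\psi_{k_1}\psi_{k_2}\psi_{k_3}\,dt .$$
Otherwise there is an additional bounded combinatorial factor. The sum $\Sigma=k_1+k_2+k_3$ either vanishes or has $|\Sigma|\ge2a$. By (L3), with constants **independent of $\ell$**,
$$|J|\le C_{p,r}(1+\ell|\Sigma|)^{-r}\ \text{ for all }r,\qquad J=\textstyle\int n_2+O_p(\ell^{-1})\ \text{ if }\Sigma=0.\tag{9}$$

In $XE$ this coefficient is multiplied by $-i(\ell\Sigma+O(a^{-1}))$. In $X\Psi$ it is multiplied by $-i(\ell\Sigma+O(a^{-3}))$. The terms involving $Q_k$ carry the exponentially decaying factor $\beta_k$, with $k\ge a$. Differentiation in $s$ costs a factor $C(1+|\Sigma|)$, or $C(k+|\Sigma|)$ for the latter terms.

Terms of weight three have either $a=1$ and $b\ge3$, or $a\ge3$. Orthogonality therefore gives, for $i=1,2$,
$$\|Y^{[3]}\|\le C(\delta\mathsf b+\delta^2\mathsf d),\qquad\|\partial_s^iF^{[3]}\|\le C(\delta\mathsf b+\delta^2\mathsf e).\tag{10}$$

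For $b\ge3$, let $\Gamma_b$ be the coefficient of $z_{b+1}\bar z_b$ in $G$. It is linear in $z_{\pm1}$. By (L3),
$$\psi_{b+1}\bar\psi_b=e^{i\ell t}+O\big((1+|t|)b^{-2}\big).$$
Hence
$$\Gamma_b=\frac{\Gamma+O(\delta b^{-2})}{\sqrt{b(b+1)}},\qquad\Gamma=\frac1{2\ell\sqrt{\omega_1}}\int n_2(z_1\psi_1+\bar z_1\bar\psi_1)e^{i\ell t}dt.\tag{11}$$
As $\ell\to\infty$, the integral multiplying $z_1$ tends to $0$, and the one multiplying $\bar z_1$ tends to $\int n_2>0$. So $|\Gamma|\ge c\delta$.

Let $R$ be the part of $F^{[3]}$ with phases $\pm(\theta_{b+1}-\theta_b)$, $b\ge3$. By (11), its coefficients have modulus at least $c\delta/b$ for large $b$. Thus
$$|R|\le C\delta^3,\qquad\mathsf b^2\le C\delta^{-2}\|R\|^2+C\delta^2\mathsf e^2.\tag{12}$$

**Step 3: the quartic drift.** Let $F_4$ be the quartic part of $F$, evaluated at $z_2=0$. We claim that
$$\mathbb EF_4\le-c_1\delta^2\mathsf d^2+C\delta^2\mathsf e^2,\qquad c_1>0.\tag{13}$$
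In this step, call a contribution *harmless* if it is $O(\delta^2\mathsf e^2)$.

Since $\mathcal G-\mathcal G^*=-W\mathcal Z$, the cubic part of $\mathcal Zn(v)$ is $\frac12\,dX\cdot X+X'$, where $X'=i\partial_{\bar z}G'$ and
$$G'=\tfrac14\iint n_3(Wz)^4-\tfrac12\big\langle n_2(Wz)^2,\mathcal G\,n_2(Wz)^2\big\rangle .$$
Consequently
$$F_4=\tfrac12X(X\Psi)+X'\Psi+B(X)+dB\cdot(\tfrac12\,dX\cdot X+X').$$
The term $X'\Psi=-\sum w_k\partial_{\theta_k}G'$ has mean zero. The mean of the last term is $O(\delta^2\sum_{k\ge3}\beta_k|z_k|^2)$, which is harmless.

Let $G_\nu$ be the part of $G$ with phase $\sum_{k\ge3}\nu_k\theta_k$. Then $X\Psi=-i\sum_\nu(w\cdot\nu)G_\nu$. Apply $X$ again and use $G_{-\nu}=\overline{G_\nu}$. Since also $|Q_k|\le3\beta_k|z_k|^2$, we get
$$\mathbb EF_4\le\sum_{k\ge1}\sum_\nu(w\cdot\nu+3w_k\beta_k)\,|\partial_{z_k}G_\nu|^2+C\delta^2\mathsf e^2 .$$
We sort the terms by the two factors left in $\partial_{z_k}G_\nu$.

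*Both factors are $z_{\pm1}$.* Then $k=2$ and $\nu=0$, so the term vanishes.

*One factor is $z_{\pm1}$ and the other is $z_{\pm b}$, with $b\ge3$.* Then $k=b\pm1$. The terms containing $z_b$ are harmless by (9). So are the terms with $b=3$ or with the factor $\beta_k$. By (11), what remains is $|z_b|^2$ times
$$(w_{b+1}-w_b)|\Gamma_b|^2-(w_b-w_{b-1})|\Gamma_{b-1}|^2=-2\ell|\Gamma|^2b^{-3}+O(\delta^2b^{-4}).$$
This gives the negative term in (13).

*The factors are $z_{\pm a}$ and $z_{\pm b}$, with $3\le a\le b$.* Then $k=b\pm a$. If $k\ge a$, or if the two factors have indices of the same sign, (9) gives
$$|w\cdot\nu+3w_k\beta_k|\,|J|^2\le Ca^{-3}.$$
These terms sum to $O(\sum_{a,b} a^{-4}b^{-1}|z_az_b|^2)$, which is harmless.

There remain two terms for each pair with $k=b-a<a$. In the one with $\Sigma=0$, we have $w\cdot\nu=-h_k-h_a+h_b\le-h_k$. Their sum is therefore at most
$$\frac{|z_az_b|^2}{4\omega_a\omega_b\omega_k}\Big(-\tfrac12h_k|J(k,a,-b)|^2+4\ell k\,|J(k,-a,b)|^2\Big).$$
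For large $\ell$ this is nonpositive, by (9) and $h_k\ge\ell^{-1}k^{-3}$. This proves (13).

**Step 4: biasing the phases.** For a constant $K$ chosen below, put
$$\varrho_0=1-\sum_{3\le k\le\delta^{-20}}k^{-3}\cos\varphi_k,\qquad\varrho=\varrho_0-K\delta^{-2}R .$$
Then $\mathbb E\varrho=1$, and $\frac12\le\varrho\le\frac32$ for small $\delta$. By (5), $\mathbb E\varrho_0B\le-\mathsf g+O(\delta^{10})$.

In a monomial contributing to $\mathbb E\varrho_0F$, each modulus $k\ge3$ occurs an even number of times. By the selection rule, so does the modulus $1$. Hence the weight is even.

No contributing term of weight four contains $z_{\pm2}$. Indeed, each quadratic or cubic monomial of $F$ contains a modulus at least $3$, and the moduli $2,k,k$ with $k\ge3$ violate the selection rule.

The part of $F_4$ with phase $\pm2\theta_k$ is $O(\delta^2|z_k|^2/k)$. So replacing $\mathbb EF_4$ by $\mathbb E\varrho_0F_4$ costs $O(\delta^2\mathsf e^2)$. Finally $R\perp B$, and (8) gives
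$$\mathbb ERF\ge\|R\|^2-C\delta^4\|R\|\ge\tfrac12\|R\|^2-C\delta^8 .$$
Altogether,
$$\mathbb E\varrho F\le-\mathsf g-c_1\delta^2\mathsf d^2-\tfrac K2\delta^{-2}\|R\|^2+C\delta^2\mathsf e^2+C(1+K)\delta^6.\tag{14}$$

**Step 5: solving $Y=0$.** Let $\varphi^*$ be the angle near $\pi/2$ at which $Q_1=0$. Consider any choice of phases with $\varphi_1=\varphi^*$. By (5)–(7),
$$|Y(z,0)|\le\beta_1\delta^2,\qquad|\partial_sY(z,s)|\ge\ell^2\beta_1\delta^2\quad(|s|\le s_1).$$
So $Y(z,s^*)=0$ for some $s^*$ with $|s^*|\le\min\{s_1,|Y(z,0)|/(\beta_1\delta^2)\}$.

Put $\tilde Y=Y-Y^{[2]}$ and $\tilde F=F-B$. Define
$$\tilde X^2=C\int_{-s_1}^{s_1}\big(|\partial_s\tilde F|^2+|\partial_s^2\tilde F|^2\big)\,ds,$$
with $C$ large enough that $\tilde X\ge\sup_s|\partial_s\tilde F|$. Since $|Y^{[2]}(z,0)|\le\mathsf q$ and $|\partial_sB|\le\mathsf q$,
$$F(z,s^*)\le F(z,0)+\mathcal R,\qquad\mathcal R=\frac{(\mathsf q+|\tilde Y|)(\mathsf q+\tilde X)}{\beta_1\delta^2}.\tag{15}$$
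By (8) and (10),
$$\|\tilde Y\|\le C\delta(\mathsf b+\delta\mathsf d+\delta^3),\qquad\|\tilde X\|\le C\delta(\mathsf b+\delta\mathsf e+\delta^3).\tag{16}$$

**Step 6: from phases to times.** Choose $\tau_0\in[2/\delta,3/\delta]$ with $\varphi_1(\Phi_{\tau_0}z)=\varphi^*$. Put $\tau_j=\tau_0+2\pi j/\omega_1$ for $0\le j<\delta^{-A'}$. Let $\chi(\theta_2)\ge0$ be smooth, of mean one, and supported where $|\varphi_2-\pi|\le0.1$.

Let $\mathcal F\in\{1,F,\tilde Y^2,\tilde X^2\}$. We claim that the average of $\chi\varrho\mathcal F$ over the points $\Phi_{\tau_j}z$ equals its integral over all $\theta_k$, $k\ge2$, up to $O(\delta^{10})$.

Truncate the Fourier series of $\chi$ at order $\delta^{-1}$. By Step 1, we are left with $O(\delta^{-900})$ exponentials with bounded coefficients. Each nonconstant one has a frequency $\Omega=\sum_{k\ge2}\nu_k\omega_k$ with at most $43$ terms, where $k,|\nu_k|\le\delta^{-20}$.

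Let $\nu_1\omega_1$ be the multiple of $\omega_1$ nearest to $-\Omega$. The product of $\sum_{k\ge1}\pm\nu_k\omega_k$ over all signs of the nonzero terms is an integer polynomial in $\ell$ of degree at most $2^{44}$. It is nonzero, because the functions $\sqrt{k^2\ell^2-1}$ have distinct branch points. Its height and each of its factors are bounded by an absolute power of $1/\delta$.

Thus (1) gives $\operatorname{dist}(\Omega/\omega_1,\mathbb Z)\ge\delta^{A''}$. Summing geometric series proves the claim for a large absolute $A'$.

Let $\mathbb E'$ be the normalized average over $j$ with weights $\chi\varrho$. Then (14) holds for $\mathbb E'F$, and (16) holds in $L^2(\mathbb E')$. By Cauchy–Schwarz and (7),
$$\begin{aligned}\mathbb E'\mathcal R&\le\tfrac14\mathsf g+C(\sqrt{\mathsf g}+\mathsf b+\delta\mathsf d+\delta^3)(\mathsf b+\delta\mathsf e+\delta^3)\\&\le\tfrac12\mathsf g+\tfrac{c_1}4\delta^2\mathsf d^2+C(\mathsf b^2+\delta^2\mathsf e^2+\delta^6).\end{aligned}$$
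Here $C$ does not depend on $K$. Fix $K$ so that (12) and (14) absorb $C\mathsf b^2$, up to $C\delta^2\mathsf e^2$.

For every $k_0$ we have $\mathsf e^2\le k_0^{-1}\mathsf d^2+C_{k_0}\mathsf g$. Taking $k_0$ large and then $\delta$ small absorbs $C\delta^2\mathsf e^2$ too. By (15), some $j$ with $\chi>0$ gives $T=\tau_j+s^*$ such that
$$F(z^*)\le-\tfrac{c_1}2\delta^2\mathsf d^2+C\delta^6.\tag{17}$$

**Step 7: admissibility.** From $Y(z^*)=0$, (6) and (7),
$$\big||(Sz^*)_1|^2-\delta^2\big|\le\beta_2\delta^2/50 .$$
At $z^*$ we have $|\varphi_2-\pi|\le1.1$. So (5) and (6) give
$$|(Sz^*)_2|\le(1-\tfrac{\beta_2}4)K_2\delta^2+C_0\delta^2\le(1-\tfrac{\beta_2}{10})K_2|(Sz^*)_1|^2 .$$
By (4) and (17),
$$\mathcal D(Sz^*)\ge\mathcal D(z)+\tfrac{c_1}2\delta^2\mathsf d^2-C\delta^6 .$$
Fix a large constant $C'$, independent of $\varepsilon_1$. If $\mathsf d\ge C'\delta^2$, the right side is at least $\delta^6$. Otherwise
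$$\sum_{k\ge3}k^{-1}|z_k|^2\le|z|_1\,\mathsf d\le C'\varepsilon_1\delta^2 .$$
For small $\varepsilon_1$ this forces $\mathcal D(z)\ge\delta^2$, so again $\mathcal D(Sz^*)\ge\delta^6$. All these margins survive a perturbation of size $\delta^9$. ∎

## 4. Proof of Theorem 1

Take $p\ge p_0=A+200$.

**Lemma 5.** Let $z^0$ be admissible, with $|z^0|_1\le\varepsilon_1$ and $\delta=|z_1^0|$, and let $\sigma=\pm1$. There is $T\ge\delta^{-1}$ with the following property. For all data $(z,\eta,\xi)$ within $\delta^{13}$ of $(z^0,0,0)$, there is a solution with
$$z(0)=z,\qquad y^-(0)=\eta,\qquad y^+(2T)=\xi$$
such that:

1. $\|u(t)-\sigma\alpha(t-T)\|_{\mathcal H}\le C|z^0|_1$ on $[0,2T]$.
2. $z(2T)$ is admissible, has $|z_1(2T)|\in[\delta/2,2\delta]$, and is $\delta^{-4}$-Lipschitz in the data.
3. $y^+(0)$ and $y^-(2T)$ are bounded by $\delta^p$ and are $\delta^{p-14}$-Lipschitz in the data.

**Proof.** By the symmetry $u\mapsto-u$, assume $\sigma=1$. Take $T$ from Proposition 4. Complexify the real phase space, and allow data within $2\delta^{13}$ and shifts $|s|\le s_0$.

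Let $\alpha_s=\alpha(\cdot-T-s)$. Let $v_s$ be the corresponding solution of (3) with incoming wave $\Phi_tz^0$. Then $u_s=\alpha_s+v_s$ satisfies
$$\ddot u_s+Du_s+f(u_s)=c(s)\dot\alpha_s+f(v_s),\qquad c(s)=\|\dot\alpha\|_2^{-2}\,Y(z^*,s).$$
Its boundary data are $(z^0,0,0)+O(e^{-T/2})$, and $\|f(v_s)\|_{L^1([0,2T];L^2)}\le C\delta^{p-A}$.

Consider the linear problem
$$(\partial_t^2+D+f'(\alpha_s))r=h+\gamma\dot\alpha_s$$
with the three boundary data prescribed. It has a solution operator, holomorphic in $s$, with
$$\sup_t\|r\|_{\mathcal H}+|\gamma|\le C(\|h\|_{L^1L^2}+|\text{data}|)$$
uniformly in $T$. On the modes $k\ge1$, this is Gronwall's lemma. On the constant mode, extend $h$ by zero, apply (L4), and add multiples of $e^{-t}$ and $e^{t-2T}$. The resulting errors have operator norm $O(e^{-T/2})$ and are removed by a Neumann series.

For $\|r\|_\infty\le\delta$, the $L^1_tL^\infty_x$ norm of $f'(u_s+r)-f'(\alpha_s)$ is $O(\delta^{1/2}+T\delta^p)$. The contraction principle therefore gives holomorphic $r,\gamma=O(\delta^{13})$ such that $u=u_s+r$ has the required boundary data and
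$$\ddot u+Du+f(u)=(c(s)+\gamma)\dot\alpha_s .$$
We have $c(0)=0$, $|c'(0)|\ge c\delta^2$ and $c(s)=O(\delta^2)$. By Rouché's theorem, $c+\gamma$ has exactly one zero in $|s|<\delta^{10}$. It is holomorphic in the data, and real for real data.

At this zero, $u=u_s|_{s=0}+O(\delta^{10})$. This gives assertion 1 and
$$z(2T)=\Phi_TSz^*+O(\delta^{10}).$$
Proposition 4 and Cauchy's estimates give assertion 2.

Finally, $\dot y^\pm=\pm y^\pm+O(\delta^{p+1/2})$ on $[0,T/2]\cup[3T/2,2T]$. Integrate $y^+$ backward from $T/2$ and $y^-$ forward from $3T/2$. Together with Cauchy's estimates, this gives assertion 3. ∎

We now add loops one at a time at both ends. At the negative end we use the coordinates of $u(-t)$. Time reversal sends $(y^+,y^-,z)$ to $(-y^-,-y^+,\bar z)$, so it preserves admissibility.

At each stage we have a continuous family of solutions with initial data of the form in Theorem 1. They make the loops prescribed so far, on a common time interval. The family is parametrized by $|\xi_\pm|\le\delta_\pm^{p/2}$. At the $\pm$ end, $y^+=\xi_\pm$, and the other coordinates $g_\pm(\xi_+,\xi_-)=(z,y^-)$ satisfy
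$$|g_\pm-(z^\pm,0)|\le\delta_\pm^{14}.\tag{18}$$
Here $z^\pm$ is admissible, $|z_1^\pm|=\delta_\pm$ and $|z^\pm|_1\le C\varepsilon$.

Let $\pi_\pm$ be the product of the values of $\delta$ already used at the $\pm$ end. Let $L_{ab}$ be the Lipschitz constant of $g_a$ in $\xi_b$. We maintain
$$L_{\pm\pm}\le\delta_\pm^{-7},\qquad L_{\pm\mp}\le\pi_\pm^{-5}\pi_\mp^{100}.\tag{19}$$
Initially the interval is $\{0\}$ and $z$ represents $(\varepsilon\cos x,0)$. Then $L_{\pm\pm}=0$ and $L_{\pm\mp}=\pi_\pm=1$.

Always extend an end with the larger $\pi_\pm$. Say it is the positive end, and put $\delta=\delta_+$. Apply Lemma 5 at $z^+$ with the next prescribed sign, and write $\Xi$ for its output $y^+(0)$. For $|\xi'|\le\delta^{14}$, the matching equation
$$\xi_+=\Xi\big(g_+(\xi_+,\xi_-),\xi'\big)$$
has a unique solution, by contraction. This solution is $2\delta^{p-14}$-Lipschitz in $\xi'$ and $2\delta^{p-14}L_{+-}$-Lipschitz in $\xi_-$. The extended family, parametrized by $(\xi',\xi_-)$, therefore has
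$$L'_{++}\le4\delta^{-4},\qquad L'_{+-}\le\delta^{-5}L_{+-},$$
$$L'_{-+}\le\delta^{100}L_{-+},\qquad L'_{--}\le L_{--}+L_{-+}L_{+-}.$$
The products $L_{-+}L_{+-}\le(\pi_+\pi_-)^{95}$ sum to at most $2$ over all stages. So (19) persists.

Let the new $z^+$ be the end value at $(\xi',\xi_-)=0$. There $y^+=0$, so conservation of (2) gives $|z^+|_1\le C\varepsilon$, with $C$ independent of the stage. Restrict the family to $|\xi'|\le|z_1^+|^{p/2}$.

It remains to check (18). Since $\pi_-\le\pi_+$,
$$L'_{+-}\delta_-^{p/2}\le\delta^{-5}\pi_-^{95}\delta_-^{p/2}\le\delta^{80}.$$
For the last inequality, note that $\delta_-=\delta$ at the very first step, and $\pi_-\le2\delta$ at every later one. The variation in $\xi'$ and the size of $y^-$ are also $O(\delta^{80})$. This proves (18).

Each step at least halves one of $\pi_\pm$, so both ends are extended infinitely often. The initial data of the successive families form nested nonempty compact subsets of a plane. Take a point in their intersection. Assertion 1 of Lemma 5 and the bound $T\ge1/(C\varepsilon)$ then prove Theorem 1. ∎

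## 5. Proof of Theorem 3

From now on $M,p,m$ are arbitrary, and constants depend only on them. Let $\Pi_K$ project onto the eigenspaces with $\lambda_n\le K$, where $K$ is large. We use the Galerkin system
$$\ddot u+Du+\Pi_Kf(u)=0.\tag{20}$$
Its conserved energy is coercive in $\mathcal H$. As $K\to\infty$, solutions of bounded energy have a subsequence converging in $C_{\rm loc}(\mathbb R;L^{q-1})$, and weakly in $\mathcal H$ at each time. The limit solves (KG) and inherits our bounds by lower semicontinuity.

Write $D=-\mu^2$ on $\operatorname{Ran}P$, where $\mu$ has eigenvalues $\mu_n>0$. Let $a\in\{0,\alpha\}$ and consider
$$\ddot y+(f'(a)-\mu_n^2)y=0 .$$
Let $d_n\sim e^{-\mu_nt}$ be the decaying solution. Then $\dot d_n(0)\ne0$, because by (L1) there is no nonzero even bounded solution. Let $g_n$ be the even solution with $d_n\dot g_n-\dot d_ng_n=1$.

For a solution $u=a+v$ of (20), let $v_n$ be the components of $Pv$, and define
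$$\eta_n^+=e^{\mu_nt}(d_n\dot v_n-\dot d_nv_n),\qquad\eta_n^-=e^{-\mu_nt}(g_n\dot v_n-\dot g_nv_n).$$
For $t\ge0$ this change of coordinates has bounded entries and determinant one. With $\mathcal N=f(a+v)-f(a)-f'(a)v$, we have
$$\dot\eta^\pm=\pm\mu\eta^\pm+O(\|\mathcal N\|_{L^1(M)}).\tag{21}$$

**Lemma 6.** Fix $B$ and let $\varepsilon$ be small, independently of $K$. Suppose $\mathcal E(v)(0)+\|v(0)\|_2^2\le B\varepsilon^2$. As long as $|\eta^+|\le\varepsilon$, we have $\mathcal E(v)\le C_B\varepsilon^2$. Moreover, $\frac d{dt}|\eta^+|>0$ when $|\eta^+|$ reaches $\varepsilon$.

**Proof.** Choose $B'$ with $|\eta^-(0)|<B'\varepsilon$, and work on an interval where also $|\eta^-|\le B'\varepsilon$. Set
$$H_a=\tfrac12\|\dot v\|_2^2+\tfrac12\langle Dv,v\rangle+\int\Big[\frac{(a+v)^q-a^q}q-f(a)v\Big].$$
By strict convexity and homogeneity, the bracket is at least $cv^q$. Hence $\mathcal E(v)\le CH_a+C\varepsilon^2$. Also
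$$\dot H_a=\dot a\int\mathcal N\le Ce^{-t}(\|v\|_2^2+\|v\|_q^q),\qquad\|v(t)\|_2\le\|v(0)\|_2+\int_0^t\|\dot v\|_2 .$$
Since $(1+t)^2e^{-t}$ is integrable, Gronwall's lemma gives $\mathcal E(v)\le C\varepsilon^2$. It follows that
$$\|\mathcal N\|_1\le C(e^{-t}\|v\|_2^2+\|v\|_q^{q-1})\le C\varepsilon^{3/2}.$$
By (21), $|\eta^-|$ cannot reach $B'\varepsilon$, and $|\eta^+|$ crosses $\varepsilon$ transversally. ∎

Define the **exit value** as $\eta^+$ at the first time when $|\eta^+|\ge\varepsilon$, or at time $K$ if that comes earlier. By Lemma 6 it has three properties:

- It is continuous in the initial data.
- It equals $\eta^+(0)$ if $|\eta^+(0)|\ge\varepsilon$.
- If it vanishes, then $\mathcal E(v)\le C\varepsilon^2$ on $[0,K]$.

Take $a=\alpha$, and approximate $(\phi_0,\phi_1)$ in $\mathcal H$ by Galerkin data. Since $\dot d_n(0)\ne0$, we can parametrize $Pu(0)$ by $\xi=\eta^+(0)$ in the cube $|\xi_n|\le2\varepsilon$. The exit value equals $\xi$ on the boundary, so it has a zero. Letting $K\to\infty$ gives the required solution. If $\phi_1=0$, the approximations are even, and so is their limit.

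The last assertion of Theorem 3 follows from the next lemma.

**Lemma 7.** Assume (S), and let $\rho$ be small. If $\|u\|_{\mathcal H}\le\rho^{q-1}$ for $t\ge0$, then $u$ converges exponentially to a solution $\tilde u$ with $\sup_{\mathbb R}\|\tilde u\|_{\mathcal H}\le\rho$.

**Proof.** We follow the cutoff argument of [1]. Write (KG) as $\dot U=\mathcal AU+\mathcal F(U)$, and compose $\mathcal F$ with the radial retraction onto the $\rho$-ball. It is then bounded by $C\rho^{q-1}$ and is $C\rho^2$-Lipschitz.

Fix $0<\gamma<\min\mu_n$. The operator $\partial_t-\mathcal A$ has a bounded inverse for the norm $\sup_{\mathbb R}e^{\gamma t}\|Z(t)\|$: integrate the stable part from $-\infty$ and the rest from $+\infty$.

Let $\chi$ be smooth, with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. Contraction gives a solution $\tilde U=\chi U+Z$ of the truncated equation, with $\|Z(t)\|\le C\rho^{q-1}e^{-\gamma t}$. By Duhamel's formula, $P\tilde U=O(\rho^{q-1})$ on $\mathbb R$.

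Go backward from $t=0$. As long as $\|\tilde U\|\le\rho$, energy conservation gives $\mathcal E(\tilde u)\le C\rho^{2q-2}$. Hence $\|\tilde U\|\le C\mathcal E(\tilde u)^{1/q}\le C\rho^{3/2}<\rho$. So the truncation is never active. ∎

## 6. Proof of Theorem 2

Put $\varepsilon=e^{-\kappa T}$. We take $\kappa$ so small that all exponentially small errors below, whose rates do not depend on $\kappa$, are $O(\varepsilon^{10})$. For small $c$ we have $\Lambda:=NT\le\varepsilon^{-0.01}$.

Let $I_j=[jT-T/2,jT+T/2]$ and $I=\bigcup_{j=1}^NI_j=[b_-,b_+]$. The times $t_j=jT+O(1)$ will depend continuously on a parameter $\theta\in[-1,1]^N$. Set
$$\alpha_j=\alpha(\cdot-t_j),\qquad U=\sum\sigma_j\alpha_j,$$
$$\mathcal L=\partial_t^2+D+f'(U),\qquad L_j=\partial_t^2+D+f'(\alpha_j).$$

### 6.1 A linear wave that splits the loops

We construct uniformly bounded solutions of $L_jw_j=0$ such that the outgoing free wave of $w_j$ is the incoming free wave of $w_{j+1}$.

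**The case $p\ge2$.** Fix a normalized eigenfunction $e$ with $De=\omega^2e$ and $\omega>0$. Let $g$ and $o$ be nonzero even and odd solutions of $\ddot y+(\omega^2+V)y=0$.

The integral $\int\dot Vy^2$ is the total change of $\dot y^2+\omega^2y^2$. It vanishes for $y=g$ and $y=o$. By (L2) it does not vanish identically. Hence $\mathsf m=\int\dot Vgo\ne0$.

For small $s$, write $g+so\sim\rho(s)\cos(\omega t+\varphi(s))$ at $+\infty$. By parity, $g+so\sim\rho(-s)\cos(\omega t-\varphi(-s))$ at $-\infty$. Change $T$ by a bounded amount so that $\omega T+2\varphi(0)\in2\pi\mathbb Z$.

Put $s_j=\varepsilon^{1/2}\theta_j$, $t_1=T$ and $\rho_1=1$, and define
$$\omega(t_{j+1}-t_j-T)=2\varphi(0)-\varphi(s_j)-\varphi(-s_{j+1}),\qquad\rho_{j+1}=\frac{\rho_j\,\rho(s_j)}{\rho(-s_{j+1})}.$$
The functions $w_j=\rho_j(g+s_jo)(t-t_j)\,e$ then match, and
$$|t_j-jT|+|\rho_j-1|\le C\varepsilon^{0.49}.$$

**The case $p=1$.** Now $V$ is reflectionless, so we need a cubic splitting. For $\omega=k$, direct substitution shows that
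$$\tilde\psi_k=e^{ikt}P_k(\tanh t),\qquad P_k(x)=3x^2-3ikx-1-k^2,$$
is a solution. With $a=1+k^2$ and $b=1+l^2$, we claim that
$$\int\operatorname{sech}t\,|\tilde\psi_k|^2\tilde\psi_l\,dt=\frac{\pi b\,\mathcal Q(a,b)}{16\cosh(\pi l/2)},\tag{22}$$
where $\mathcal Q(a,b)=8a^2+24a+6ab-6b-3b^2$.

Indeed, $|\tilde\psi_k|^2=a(a+3)-3(a+3)\operatorname{sech}^2+9\operatorname{sech}^4$. Put $J_n=\int\operatorname{sech}^n\tilde\psi_l$. The Fourier transform of $\operatorname{sech}$ gives $J_1=\pi b/(2\cosh(\pi l/2))$. Testing the differential equation against $\operatorname{sech}^n$ gives
$$(n^2+l^2)J_n=(n(n+1)-6)J_{n+2}.$$
This determines $J_3$ and $J_5$ and proves (22).

**Lemma 8.** There are eigenfunctions $e,e'$ of $-\Delta$, with eigenvalues $a,b>1$, such that $\mathcal Q(a,b)\int e^2e'\ne0$.

**Proof.** The polynomial $\mathcal Q(a,\cdot)$ has exactly one positive zero $b(a)$. As $a\to\infty$, $b(a)/a\to\beta=1+\sqrt{11/3}$.

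Suppose the lemma fails. Then each normalized eigenfunction with $a>1$ satisfies $e^2=\phi+h$, where $-\Delta h=b(a)h$ and $\phi$ is the projection of $e^2$ onto the eigenvalues at most $1$. Since $\|e^2\|_1=1$, the functions $\phi$ are bounded in $C^4$. Applying $\Delta+b(a)$ gives
$$2|\nabla e|^2+(b(a)-2a)e^2=O_{C^2}(a).$$
Take the Hessian at a maximum of $|e|$, where $\nabla e=0$ and $|e|\ge1$. The symmetric matrix $B=\nabla^2e/(ae)$ then satisfies
$$4B^2+2(b(a)/a-2)B=O(1/a),\qquad\operatorname{tr}B=-1 .$$
As $a\to\infty$, its eigenvalues approach $\{0,1-\beta/2\}$. So $r(\beta/2-1)=1$ for some integer $r$. This is impossible because $\beta$ is irrational. ∎

For eigenfunctions with $De=k^2e$ and $De'=l^2e'$, where $k,l>0$, put
$$w^\vartheta=\operatorname{Re}(e^{i\vartheta_1}\tilde\psi_k)\,e+\lambda\operatorname{Re}(e^{i\vartheta_2}\tilde\psi_l)\,e',\qquad\mathcal M(\vartheta)=\iint\alpha\,(w^\vartheta)^3 .$$
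We choose $e,e',\lambda$ so that $\tau\mapsto\mathcal M(\vartheta+\tau(k,l))$ is nonconstant for every $\vartheta\in\mathbb T^2$.

- Suppose some $e$ with $a>1$ has $\int e^3\ne0$. Take $\lambda=0$. The coefficient of $e^{ik\tau}$ is nonzero by (22), since $\mathcal Q(a,a)>0$.
- Otherwise take $e,e'$ from Lemma 8. Polarization shows that $k\ne l$. By (22), the coefficient of $e^{il\tau}$ has modulus at least $c\lambda-C\lambda^2$. Fix $\lambda>0$ small.

The derivative of a nonconstant real trigonometric polynomial takes both signs. By compactness of $\mathbb T^2$, our derivative takes values at least $c$ and at most $-c$ on every interval of some fixed length.

Let $\vartheta^*$ consist of the arguments of the unimodular numbers $P_k(1)/P_k(-1)$ and $P_l(1)/P_l(-1)$. Define
$$w_j(t;\tau)=w^{j\vartheta^*+\tau(k,l)}(t-\tau),\qquad\mathcal M_j(\tau)=\mathcal M(j\vartheta^*+\tau(k,l)).$$
The incoming and outgoing waves of $w_j$ do not depend on $\tau$, and they match. Also $\partial_\tau w_j$ decays exponentially in $|t-\tau|$.

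Let $t_j=jT+O(1)$ be an affine function of $\theta_j$ such that $\theta_j\mathcal M_j'(t_j)\ge c$ when $\theta_j=\pm1$. Put $w_j=w_j(\cdot\,;t_j)$.

**Gluing.** In both cases, a partition of unity gives a bounded function $w$ with $Pw=0$ and $\mathcal Lw=O(\varepsilon^{10})$ on $I$, such that $w=w_j$ for $|t-jT|\le T/4$.

### 6.2 A right inverse with polynomial loss

Fix $s>\dim M/2+1$.

**Lemma 9.** The equation $\mathcal Lr=h+\sum c_j\dot\alpha_j$ on $I$ has a linear solution operator that acts mode by mode, depends continuously on $\theta$, and satisfies
$$\|r\|_{C^1(I;H^s)}+\max|c_j|\le C\Lambda^8\|h\|_{L^\infty(I;H^s)} .$$

**Proof.** On $\operatorname{Ran}P$, use (L4) to solve $L_jy_j=1_{I_j}h+c_j\dot\alpha_j$. Multiply $y_j$ by a cutoff of scale $T$ that equals one on $I_j$ and is supported in $|t-jT|\le3T/4$. The sum over $j$ solves the equation up to $O(\|h\|/T)$, uniformly in $N$. A Neumann series removes the error.

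On a mode with $\omega>0$, use the norm $(\omega^2y^2+\dot y^2)^{1/2}$. If $\omega=0$, use the Euclidean norm. The free propagator $\Phi_t$ has norm at most $1+|t|$. By Gronwall's lemma, the one-loop propagator is $\Phi_{t-t_j}O(1)\Phi_{t_j-t'}$, uniformly in the mode. Across a whole interval $I_j$, the middle factor is the scattering matrix plus $O(\varepsilon^{10})$.

If $p=1$, replace $f'(U)$ by $V(t-t_j)$ on each $I_j$. The scattering matrix equals $\Phi_\tau$ for a bounded $\tau$. For $\omega>0$ this follows from (L2). For $\omega=0$ it follows from the explicit solutions $\tilde\psi_0$ and $t\tilde\psi_0-3\tanh t$. Products over consecutive intervals are therefore $O(\Lambda)$, and the full propagator is $O(\Lambda^5)$. Duhamel's formula gives the bound.

If $p\ge2$, replace $f'(U)$ by $V(t-jT)$ on each $I_j$. The endpoint values then obey
$$Z_j=\mathsf MZ_{j-1}+F_j,$$
where $\mathsf M$ is a $2\times2$ matrix independent of $j$, $\|\mathsf M\|\le C\Lambda^2$, and $\sum|F_j|\le C\Lambda^2\|h\|_{L^1}$.

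Triangularize $\mathsf M$ unitarily. Solve each scalar recurrence forward if its eigenvalue has modulus at most one, and backward otherwise. Taking real parts gives
$$\max|Z_j|\le C(1+N\|\mathsf M\|)\sum|F_j| .$$
The $C^1$ norm of this mode is thus at most $C\Lambda^7\|h\|_{L^1}$.

In both cases, sum over the modes by Minkowski's inequality. We changed the potential by $O(\varepsilon^{0.49})$, so a last Neumann series restores $f'(U)$. ∎

### 6.3 The reduced equations

Work in $\operatorname{Ran}\Pi_K$. For $\xi_\pm\in\operatorname{Ran}P$ with coordinates in $[-2,2]$, put
$$h_\xi=(2\mu)^{-1}\big(e^{\mu(t-b_+)}\xi_++e^{\mu(b_--t)}\xi_-\big).$$
Both $\mathcal Lh_\xi$ and $\ddot U+DU+f(U)$ are $O(\varepsilon^{10})$ on $I$. Since $H^s$ is an algebra, Lemma 9 and the contraction principle give
$$u=U+\varepsilon(w+h_\xi)+r,\qquad\ddot u+Du+\Pi_Kf(u)=\sum c_j\dot\alpha_j.\tag{23}$$
Here $\|r\|_{C^1H^s}+\max|c_j|\le\varepsilon^{1.9}$ uniformly in $K$, and everything is continuous in $(\theta,\xi_+,\xi_-)$.

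Fix $j$ and put $a=\sigma_j\alpha_j$. Let $\zeta$ be a cutoff supported in $|t-jT|\le T/4$ and equal to one for $|t-jT|\le T/8$. On its support, $u=a+\varepsilon w_j+\tilde r$ with $\tilde r=O(\varepsilon^{1.9})$.

For $p\ge2$, test (23) against $\zeta\dot a$. Since $L_j\dot a=0$,
$$\sigma_jc_j\int\zeta\dot\alpha_j^2=\frac{\varepsilon^2}2\iint\dot V(t-t_j)w_j^2+O(\varepsilon^{2.9})=\mathsf m\rho_j^2\theta_j\varepsilon^{2.5}+O(\varepsilon^{2.9}).$$

For $p=1$, let $\eta=-\partial_\tau w_j$, so that $L_j\eta=-6a\dot aw_j$. Test (23) against $\zeta(\dot a+\varepsilon\eta)$. The term of order $\varepsilon^2$ vanishes, because
$$3\iint a\dot aw_j^2=-\tfrac12\langle L_j\eta,w_j\rangle=0 .$$
The term $6\varepsilon\iint\zeta a\dot aw_j\tilde r$ cancels against $\varepsilon\langle\tilde r,\zeta L_j\eta\rangle$. What remains is
$$\sigma_jc_j\int\zeta\dot\alpha_j^2=\varepsilon^3\iint(\dot aw_j^3+3aw_j^2\eta)+O(\varepsilon^{3.8})=-\sigma_j\varepsilon^3\mathcal M_j'(t_j)+O(\varepsilon^{3.8}).$$

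In both cases, $c_j$ has opposite signs on the faces $\theta_j=\pm1$.

Continue $u$ by (20) forward from $b_+$ and backward from $b_-$. Consider the two exit values of §5, with $a=0$. At these ends, $\eta^+=\varepsilon\xi_\pm+O(\varepsilon^{1.9})$. So each component of each exit value has opposite signs on the corresponding faces of the cube.

By the Poincaré–Miranda theorem, some $(\theta,\xi_+,\xi_-)$ makes all the $c_j$ and both exit values vanish. The resulting solution of (20) is $O(\varepsilon)$-close to $U$ in $C^1(I;H^s)$. It satisfies $\mathcal E(u)\le C\varepsilon^2$ for a time $K$ on each side of $I$.

Let $K\to\infty$ along a subsequence on which the $t_j$ converge. We obtain a solution of (KG) with
$$\sup_{t\in\mathbb R}\|u-U\|_{\mathcal H}\le C\varepsilon^{2/q}\le e^{-cT}.$$
Under (S), Lemma 7 applies at both ends. ∎
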